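\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{assR}{Assumption A-R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathsf B}
\newcommand{\T}{\mathcal T}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Ncal}{\mathcal N}

\title{The Risk in Estimation from\\ Arbitrary Good Rate-Distortion Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latent signal is estimated from data compressed by a code that attains the rate-distortion (RD) function of the data. Kipnis, Rini, and Goldsmith showed that, for memoryless or Gaussian data, the risk approaches the risk under the RD-achieving distribution. Their result requires a Lipschitz estimator and a code whose output distribution converges in relative entropy. We determine what happens without these conditions. For every stationary ergodic source on a Polish alphabet, the limiting Bayes risks of good codes form an interval, and we identify both endpoints. The upper one is the risk given an optimal reproduction process. The lower one is the risk given such a process together with the remote past of the data. The interval can be nondegenerate even when the data is a stationary coding of an iid process and the RD-achieving distribution is unique. It is a single point for memoryless data with a finite reproduction alphabet and a unique test channel, for stationary Gaussian data with a bounded spectrum, and, at every Hamming distortion level, for binary Markov chains and their noisy observations. For Gaussian data we also give a necessary and sufficient condition for the equivalence to hold for all Lipschitz estimators.
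\end{abstract}

\begin{IEEEkeywords}
Source coding; compress and estimate; sources with memory; joinings; Wasserstein distance.
\end{IEEEkeywords}

\section{Introduction}
Data is often compressed before anyone knows what will be inferred from it. In the compress-and-estimate (CE) model, the data $Y^n$ depends on a latent signal $\theta$, a lossy code maps $Y^n$ to a reproduction $Z^n$, and $\theta$ is estimated from $Z^n$. All we know about the code is that it is \emph{good}: its rate and distortion approach Shannon's rate-distortion (RD) function of the data.

Kipnis, Rini, and Goldsmith \cite{KRG} proposed to predict the CE risk by the \emph{RD risk}, obtained by replacing $Z^n$ with the output $Z^{*n}$ of the optimal test channel. They justified this prediction for discrete memoryless and for Gaussian data under three restrictions. The estimator must be Lipschitz. The code must be absolutely continuous with respect to the test channel (their Assumption A-C1). Finally, $\KL(P_{Z^n}\|P_{Z^{*n}})$ must be $o(n)$ (their Assumption A-C2). They expected that the conditions on the code could be weakened.

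These restrictions matter. For white Gaussian data, no good code with a fixed codebook satisfies A-C2, and an estimator that knows the codebook has no reason to be Lipschitz. In this paper we find all the limiting Bayes risks of all good codes, for every stationary ergodic source.

\subsection*{Example: One Bit That Reveals the Signal}
Let $\theta$ be a sequence of fair bits, and let $\Delta_i=\theta_{i-1}\oplus\theta_i$. Let $N$ be independent iid noise on $\mathbb Z_4$ that equals $0$ with probability $0.9$ and is otherwise uniform on the nonzero letters. The channel that adds $N$ has capacity above one bit. An iid source whose entropy is below capacity has a zero-error stationary code \cite{GOD}. Hence there is a stationary coding $C$ of $\Delta$ such that $\Delta$ is almost surely a function of $W=C+N$. Take
\begin{equation}\label{eq:example}
Y_i=(W_i,\theta_i),\qquad d\big((w,t),z\big)=\mathbf 1_{\{w\ne z\}},\qquad D=0.1,
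\end{equation}
and estimate $\theta$ under Hamming loss.

The optimal test channel is unique and looks only at $W$. Complementing all the bits of $\theta$ does not change $W$, so the Bayes RD risk is $1/2$. On the other hand, the reproduction essentially describes $\Delta$, and $\Delta$ together with a single bit determines all of $\theta$. A good code can afford that bit. We show in Section~\ref{sec:main} that every number in $[0,1/2]$ is the limiting Bayes risk of some good code. The general problem is thus to find out what a good code can convey at no cost in rate.

\subsection*{Related Works}
The closest work is \cite{KRG}. Kipnis and Reeves \cite{KR} treat Lipschitz estimators applied to random spherical codes. Schieler and Cuff \cite{SC} and Kostina and Verd\'u \cite{KV} show that the posterior induced by a good code is close, in normalized relative entropy, to the backward test channel. Weissman and Ordentlich \cite{WO} prove that the empirical distributions of good codes converge for memoryless sources, and for sources with memory under a condition that holds when the Shannon lower bound is tight. Song, \"Ozg\"ur, and Weissman \cite{SOW} include the latent signal and compute the loss of the reproduction itself as a denoiser. Empirical distributions control estimators with a bounded window. They do not control the Bayes estimator, as \eqref{eq:example} shows.

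We use the process definition of the RD function \cite{GNO}. We also use the relative form of the Rokhlin--Sinai correspondence between zero entropy and tail $\sigma$-fields \cite{RS,GTW}. Section~\ref{sec:markov} draws on the block bounds of Wyner and Ziv \cite{WZ}, on the periodicity theorems of Berbee and Bradley for stationary processes (see \cite{Bradley}), and on the idea of Aizenman and Wehr \cite{AW} that bulk fluctuations cannot be absorbed by a bounded boundary term.

\subsection*{Contributions}
Theorem~\ref{thm:main} is our main result. It gives the exact set of limiting Bayes risks, and hence a necessary and sufficient condition for the RD risk to describe every good code. It needs no transportation-cost inequality, no uniqueness of the test channel, and no condition on the code or the estimator.

We then turn to three settings. For memoryless data, Theorem~\ref{thm:dms} contains \cite[Thm.~1]{KRG} and removes its Lipschitz condition. For a finite reproduction alphabet it also removes A-C1 and A-C2, with an error term of optimal order. For Gaussian data, Theorem~\ref{thm:gauss} replaces A-C1 and A-C2 in \cite[Thm.~2]{KRG} by a necessary and sufficient condition, and shows that the Bayes risk needs no condition on the code in the stationary case. Theorem~\ref{thm:memory} and Corollary~\ref{cor:markov} establish the equivalence for sources with memory whose RD function is not known. These include binary Markov chains at all distortion levels. For chains on larger alphabets, an intermediate range of distortions remains open.

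\subsection*{Paper Organization}
Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:main} states the main result. Sections~\ref{sec:dms}, \ref{sec:gauss}, and \ref{sec:markov} cover memoryless, Gaussian, and Markov data. Section~\ref{sec:concl} concludes. Proofs are in the appendices.

\subsection*{Notation}
Logarithms are natural, and $h$ is the binary entropy function. A letter without an index, such as $Y$, usually denotes a two-sided process. We write $Y^n=(Y_1,\dots,Y_n)$ and $Y_{\le m}=(Y_i)_{i\le m}$. Relative entropy is $\KL$, and $\|P-Q\|=\sup_G|P(G)-Q(G)|$. Equalities of $\sigma$-fields hold modulo null sets.

\section{Problem Formulation}\label{sec:form}
The process $(\theta_i,Y_i)_{i\in\mathbb Z}$ is stationary, and $Y$ is ergodic. The alphabets $\Theta$ and $\Ycal$, the reproduction alphabet $\Zcal$, and the set $\mathcal A$ of estimates are Polish, and $|\Zcal|\ge2$. The distortion $d:\Ycal\times\Zcal\to[0,\infty)$ and the loss $\ell:\Theta\times\mathcal A\to[0,\infty)$ are averaged over the letters of a block.

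\begin{assR}[regular costs]
The function $d$ is continuous, and $\E\sup_{z\in K}d(Y_0,z)<\infty$ for compact $K\subset\Zcal$. The set $\{z:\min_{y\in K'}d(y,z)\le t\}$ is compact for compact $K'\subset\Ycal$ and $t<\infty$. The same holds for $\ell$, with $\theta_0$ in place of $Y_0$.
\end{assR}
This covers all costs on finite alphabets, and squared error for sources of finite variance. It is in force except where Sections~\ref{sec:dms} and \ref{sec:gauss} specify a different setting.

\subsection{Compression Setup}
A \emph{code} has shared randomness $\Omega$ independent of the source, a discrete index $M$ computed from $(Y^n,\Omega)$, and a reproduction $Z^n$ computed from $(M,\Omega)$. Its rate $R_n$ is $H(M|\Omega)/n$. For a \emph{fixed-length} code, $R_n$ is instead $1/n$ times the logarithm of the number of indices.

A \emph{scheme} is a random variable $V_n$ produced from $Y^n$ by a channel, together with a reproduction $Z^n$ that is a function of $V_n$. The estimator observes $V_n$. For a code, $V_n$ may be $Z^n$ alone, as in \cite{KRG}, or all of $(M,\Omega)$. In both cases $I(Y^n;V_n)\le nR_n$.

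\subsection{Rate-Distortion Setup}
Let $\mathcal R_n(D)$ be the infimum of $I(Y^n;Z^n)$ subject to an expected distortion of at most $D$ per letter. Put $R(D)=\inf_n\mathcal R_n(D)/n=\lim_n\mathcal R_n(D)/n$. We fix $D>D_{\min}\equiv\E\inf_z d(Y_0,z)$. On this range $R$ is finite, convex, and continuous. A sequence of schemes is \emph{good} if
\[
\limsup_n\frac1nI(Y^n;V_n)\le R(D),\qquad \limsup_n\frac1n\sum_{i=1}^n\E\, d(Y_i,Z_i)\le D .
\]
Good codes are defined in the same way, with $R_n$ in the first condition.

\subsection{The Rate-Distortion Risk}
The Bayes risk of a scheme is
\[
\B_n(V_n)\equiv\inf_\phi\frac1n\sum_{i=1}^n\E\,\ell\big(\theta_i,\phi_i(V_n)\big),
\]
with the infimum over all measurable estimators. If $Z^{*n}$ attains $\mathcal R_n(D)$, then $\B_n(Z^{*n})$ is the Bayes RD risk of \cite{KRG}. The sequence $Z^{*n}$ is itself a good sequence of schemes.

For a $\sigma$-field $\mathcal G$, let $\B(\mathcal G)\equiv\E\inf_a\E[\ell(\theta_0,a)|\mathcal G]$. By A-R, the infimum may be restricted to a countable dense set. Hence $\B(\mathcal G)$ is approached by finite-valued $\mathcal G$-measurable estimates, and $\B$ is continuous along increasing sequences of $\sigma$-fields. An estimate that is conditionally independent of $\theta_0$ given $\mathcal G$ has risk at least $\B(\mathcal G)$.

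\section{Ergodic-Theoretic Interlude and Main Result}\label{sec:main}
\subsection{Joinings}
We recall some standard facts \cite{Gray,Down}. A \emph{joining} is a jointly stationary pair $(Y,U)$ in which $Y$ has its given law. We always attach $\theta$ so that $\theta\to Y\to U$ is a Markov chain. For a finite-valued process $X$ that is jointly stationary with $U$,
\begin{equation}\label{eq:ent}
\bar H(X|U)\equiv\lim_n\tfrac1nH(X^n|U^n)=\inf_n\tfrac1nH(X^n|U^n)=H(X_0|X_{<0},U).
\end{equation}
Fix a refining sequence of finite partitions that generates the Borel sets of $\Ycal$ and whose cell boundaries have probability zero. Let $Y^{[j]}$ be $Y$ quantized by the $j$th partition. The information rate of a joining is the increasing limit
\[
\bar I(Y;U)\equiv\lim_j\big(\bar H(Y^{[j]})-\bar H(Y^{[j]}|U)\big).
\]
If $U$ is finite-valued, this equals $\bar H(U)-\bar H(U|Y)=\lim_n I(Y^n;U^n)/n$. Since $Y$ is ergodic, the ergodic components of a joining are joinings, and $\bar I$ is the average of its values on them. A joining $(Y,Z)$ is \emph{optimal} if $\E\,d(Y_0,Z_0)\le D$ and $\bar I(Y;Z)=R(D)$.

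\subsection{The Relative Tail}
The \emph{relative tail} of a joining $(Y,Z)$ is
\[
\T\equiv\bigvee_j\T_j,\qquad \T_j\equiv\bigcap_m\sigma\big(Z,Y^{[j]}_{\le-m}\big).
\]
For finite $\Ycal$ this is $\bigcap_m\sigma(Z,Y_{\le-m})$, the information in the whole reproduction and the remote past of the data. The next lemma says that $\T$ is exactly what can be added to $Z$ at zero rate. It is a version of the results of \cite{RS,GTW}, and we prove it in Appendix~\ref{app:free}.

\begin{lem}\label{lem:free}
Let $(Y,Z)$ be a joining with $\bar I(Y;Z)<\infty$.
\begin{itemize}
\item[(a)] If $(Y,(Z,A))$ is a joining with $\bar I(Y;Z,A)=\bar I(Y;Z)$, then $A$ is conditionally independent of $(\theta,Y,Z)$ given $\T$.
\item[(b)] Let $A_0$ be finite-valued and $\T_j$-measurable, and let $A$ be the process of its shifts. Then $\bar I(Y;Z,A)=\bar I(Y;Z)$ and $\bar H(A|Z)=0$.
\end{itemize}
\end{lem}

\subsection{The Risk Interval}
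With the infimum and supremum taken over all optimal joinings, define
\[
\B^-\equiv\inf\B(\T),\qquad \B^+\equiv\sup\B(\sigma(Z)).
\]
The following theorem is proved in Appendix~\ref{app:main}.

\begin{thm}\label{thm:main}
Optimal joinings exist, and the following statements hold.
\begin{itemize}
\item[(i)] Every good sequence of schemes satisfies
\[
\B^-\le\liminf_n\B_n(V_n)\le\limsup_n\B_n(V_n)\le\B^+ .
\]
\item[(ii)] Every point of $[\B^-,\B^+]$ is the limit of $\B_n(Z^n)$ for some good sequence of codes. The codes can be taken of fixed length if $R(D)=0$ or if $R$ is not affine in any neighborhood of $D$.
\item[(iii)] Suppose that the optimal joining is unique. Then $\B^-=\B^+$ for every signal and loss if and only if $\T=\sigma(Z)$.
\end{itemize}
\end{thm}

\subsection{Discussion}
Part (i) applies to $Z^{*n}$ as well as to codes. Therefore $\B_n(Z^n)-\B_n(Z^{*n})\to0$ for all good codes \emph{if and only if} $\B^-=\B^+$. In that case knowledge of the index and the codebook does not help the estimator. By (iii), the equivalence can fail in only two ways: there are several optimal joinings, or the relative tail is larger than $\sigma(Z)$.

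\subsection{Example: Analysis of the Model \eqref{eq:example}}
Any kernel with distortion at most $D$ satisfies
\[
I(Y^n;Z^n)\ge H(W^n)-H(W^n-Z^n|Z^n)\ge H(W^n)-nH(N_0).
\]
Equality requires that $Z^n$ depend on $Y^n$ only through $W^n$, and that $W^n-Z^n$ be a copy of $N^n$ independent of $Z^n$. The noise channel has an invertible matrix, so $P_{C^n|W^n}$ is the unique optimal test channel. By the symmetry of $\theta$, we have $\B_n(Z^{*n})=1/2$.

The processes $W$ and $(C,N)$ determine each other. Hence $R(D)=\bar H(W)-H(N_0)=\bar H(C)$, and $(Y,C)$ is an optimal joining. It is the only one. Indeed, the same equality conditions for entropy rates give $(W,Z)$ the law of $(W,C)$, and $C$ is a function of $W$.

Now $C$ determines $\Delta$, and $\theta_0=\theta_{-m}\oplus\Delta_{1-m}\oplus\dots\oplus\Delta_0$ for every $m$. Thus $\theta_0$ is $\T$-measurable, and $[\B^-,\B^+]=[0,1/2]$. The Shannon lower bound remains tight below $D$, so $R$ is strictly convex there, and fixed-length codes realize the whole interval.

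\section{Discrete Memoryless Setting}\label{sec:dms}
Here, as in \cite{KRG}, the pairs $(\theta_i,Y_i)$ are iid, $\Zcal$ is countable, the costs are measurable, and $0\le\ell\le\ell_{\max}$. The single-letter RD problem has a unique solution $P_{YZ^*}$, whose Bayes risk we denote by $\B^*$. The value $D=D_{\min}$ is allowed in part (i) below. For a scheme with distortion at most $D$, and $J$ uniform on $\{1,\dots,n\}$, put
\[
\delta_n\equiv\tfrac1nI(Y^n;V_n)-R(D),\qquad \tau_n\equiv\|P_{Y_JZ_J}-P_{YZ^*}\| .
\]
The next result is proved in Appendix~\ref{app:dms}.

\begin{thm}\label{thm:dms}
\begin{itemize}
\item[(i)] The risk of every letter-by-letter estimator from $Z^n$ is within $\ell_{\max}\tau_n$ of its RD risk. Moreover,
\[
\B^*-\ell_{\max}\big(\tau_n+\sqrt{\delta_n/2}\big)\le\B_n(V_n)\le\B^*+\ell_{\max}\tau_n .
\]
\item[(ii)] If $\Zcal$ is finite, $d$ is bounded, and $D>D_{\min}$, then $\tau_n\le c_0\sqrt{\delta_n}$, where $c_0$ depends only on $P_Y$, $d$, and $D$.
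\end{itemize}
\end{thm}

\subsection{Discussion}
The proof refines the usual single-letter converse, in the spirit of \cite{WO}. Under A-C1 and A-C2, the proof of \cite[Lem.~1]{KRG} gives $\KL(P_{Y^nZ^n}\|P_{YZ^*}^n)=o(n)$. Then $\tau_n\to0$ by tensorization and Pinsker's inequality. So (i) contains \cite[Thm.~1]{KRG} and extends its converse to all estimators. In the setting of (ii), every code has Bayes risk $\B^*+O(\sqrt{R_n-R(D)})$.

The square root cannot be improved. Let $\theta=Y$ be fair bits, with Hamming distortion and $0<D<1/3$. Take $\ell(1,0)=1$, $\ell(0,1)=2$, and zero loss for correct estimates, so that $\B^*=3D/2$. Consider the channel with $P(Y=1,Z=0)=D/2+\epsilon$ and $P(Y=0,Z=1)=D/2-\epsilon$. It has distortion $D$ and rate $R(D)+O(\epsilon^2)$, and codes that simulate it have risk at most $\B^*-\epsilon$.

\section{Quadratic Gaussian Setting}\label{sec:gauss}
Let $Y^n\sim\Ncal(0,\Sigma_n)$ with $\Sigma_n$ positive definite, not necessarily Toeplitz. The distortion is squared error, and $0<D<\operatorname{tr}\Sigma_n/n$. Choose the water level $\eta_n$ so that the matrix $\Gamma_n=\min(\Sigma_n,\eta_n)$ has trace $nD$. Then $D\le\eta_n\le\|\Sigma_n\|$, and $Y^n$ is the sum of $Z^{*n}$ and independent $\Ncal(0,\Gamma_n)$ noise. Lipschitz constants and Wasserstein distances refer to the norm $|x|=\|x\|_2/\sqrt n$. For a scheme, put
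\[
\delta_n\equiv\frac{I(Y^n;V_n)-\mathcal R_n(D)}n+\frac{\E|Y^n-Z^n|^2-D}{2\eta_n},\qquad w_n\equiv W_2(P_{Z^n},P_{Z^{*n}}).
\]
We have $\delta_n\ge0$, and $\delta_n\to0$ for good schemes. The next result is proved in Appendix~\ref{app:gauss}.

\begin{thm}\label{thm:gauss}
\begin{itemize}
\item[(i)] Every scheme can be coupled with $N^n\sim\Ncal(0,\Gamma_n)$, independent of $V_n$, so that $\E|Y^n-Z^n-N^n|^2\le4\eta_n\delta_n$.
\item[(ii)] Let $\theta$ be any signal in a Polish metric space $(\Theta,\rho)$, and let $\phi$ be an $L$-Lipschitz estimator with finite RD risk. For $0<\epsilon\le\sqrt{\eta_n}$,
\begin{equation}\label{eq:lip}
\Big|\sqrt{\E\rho^2(\theta,\phi(Z^n))}-\sqrt{\E\rho^2(\theta,\phi(Z^{*n}))}\Big|\le L\Big(\sqrt{2\eta_n\delta_n}+4\epsilon+\frac{\sqrt{\eta_n}\,w_n}{\epsilon}\Big).
\end{equation}
Suppose that $\sup_n\|\Sigma_n\|<\infty$ and $\delta_n\to0$. The left side tends to zero for all signals and all uniformly Lipschitz sequences of estimators if and only if $w_n\to0$.
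\item[(iii)] If $Y$ is stationary with a bounded spectral density, then $\B^-=\B^+$ for every signal and loss as in Section~\ref{sec:form}.
\end{itemize}
\end{thm}

\subsection{Discussion}
Part (i) is a Wasserstein description of good codes of the kind sought in \cite{KRG}. It comes from applying Talagrand's inequality to the backward channel, in an identity of the type found in \cite{KV}. The same inequality shows that A-C2 implies $w_n\to0$.

If $\Sigma_n=\sigma^2I$ and $Z^n$ takes at most $e^{nR_n}$ values, the source coding converse for $Z^{*n}$ gives $w_n^2\ge(\sigma^2-D)e^{-2R_n}$. Hence, for every good code with a fixed codebook, A-C2 fails, and the RD risk is wrong for some signal and Lipschitz estimator. By (iii), it is nevertheless right for the Bayes risk, even when the signal is not Gaussian.

\section{Markov Setting}\label{sec:markov}
The RD function of a Markov chain is known explicitly only in special cases, such as low distortion \cite{Gray70}. We therefore need a way to control $\T$ without knowing the optimal joining. For $L\ge0$, let $\mathsf E_L\equiv I(Y_{\le-L};Y_{\ge1})$. The two results below are proved in Appendices~\ref{app:memory} and \ref{app:markov}.

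\begin{thm}\label{thm:memory}
An ergodic optimal joining satisfies $\T=\sigma(Z)$ if either
\begin{itemize}
\item[(i)] $\mathsf E_L+L\,R(D)<\log2$ for some $L\ge0$, or
\item[(ii)] $Y$ is a finite-state Markov chain and $2H(Y_0|Z_0)<\log2$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:markov}
Let $S$ be a stationary finite-state Markov chain with positive transition probabilities. Let $Y$ be $S$, or the output of a finite memoryless channel with positive transition probabilities and input $S$. Under Hamming distortion with $D>0$, we have $\B^-=\B^+$ for every signal and loss in each of the following cases:
\begin{itemize}
\item[(a)] $S$ has two states;
\item[(b)] $R(D)$ is below a positive threshold that depends only on $S$;
\item[(c)] $Y=S$ has $q$ states, and $h(D)+D\log(q-1)<\frac12\log2$.
\end{itemize}
\end{cor}

\subsection{Discussion}
Case (a) extends the bit-flip example of \cite{KRG} from iid to Markov signals, for all good codes and all distortion levels.

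The constant $\log2$ in Theorem~\ref{thm:memory}(i) is sharp. Let $Y_i=(X_i,S_i)$, where $X$ consists of fair bits and $S$ is an independent alternating binary sequence with a uniform phase. Measure Hamming distortion on $X$ alone. Then $\mathsf E_0=\log2$, and the memoryless test channel for $X$ gives an ergodic optimal joining. The phase is $\T$-measurable, but it is independent of $Z$.

\section{Conclusions}\label{sec:concl}
The limiting Bayes risks of good codes fill the interval $[\B^-,\B^+]$, and the RD risk describes all good codes exactly when this interval is a point. We showed that it is a point for broad classes of memoryless, Gaussian, and Markov data. Mixing of the data and uniqueness of the test channel do not suffice in general.

We have not decided whether $\T=\sigma(Z)$ for every positive Markov chain with three or more states at the distortion levels between cases (b) and (c) of Corollary~\ref{cor:markov}. The multi-terminal problem raised in \cite{KRG} also remains open.

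\appendices

\section{Proof of Lemma~\ref{lem:free}}\label{app:free}
With $X=Y^{[j]}$, let
\[
\gamma_j=\bar H(X|Z)-\bar H(X|Z,A)=\lim_n\tfrac1nI(X^n;A^n|Z^n).
\]
These numbers are nonnegative and increase to $\bar I(Y;Z,A)-\bar I(Y;Z)$. By \eqref{eq:ent}, $\gamma_j=I(X_0;A|X_{<0},Z)$.

(a) Here every $\gamma_j$ is zero. By stationarity and the chain rule, $A$ is conditionally independent of $X$ given $(X_{\le-m},Z)$, for every $m$. For bounded $f=f(A)$ and $g=g(X,Z)$, it follows that
\[
\E[fg]=\E\big[f\,\E[g|X_{\le-m},Z]\big].
\]
Let $m\to\infty$, and then let $j\to\infty$ with $g$ fixed. Martingale convergence gives $\E[fg]=\E[f\,\E[g|\T]]$. By approximation, this holds for every bounded $g(Y,Z)$. Hence $\E[f|Y,Z]=\E[f|\T]$. The Markov chain $\theta\to Y\to(Z,A)$ completes the proof.

(b) Since $\T_j$ is shift invariant, the whole process $A$ is a function of $(Z,Y^{[i]}_{<0})$ for each $i\ge j$. Thus $\gamma_i=0$, which proves the first claim. With $X=Y^{[j]}$, the chain rule gives
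\[
\bar H(A|Z)+\bar H(X|Z,A)=\bar H(X|Z)+\bar H(A|Z,X).
\]
The last term is zero, so $\bar H(A|Z)=\gamma_j=0$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\subsection{Preliminaries}
Let $(Y,Z)$ be a joining with finite distortion $D'$. There are finite-valued maps $r_k:\Zcal\to\Zcal$ with $r_k(z)\to z$ and $\E\,d(Y_0,r_k(Z_0))\to D'$. To construct them, map a large compact set to a fine net in it, map its complement to a fixed letter, and use A-R and dominated convergence. We call $Z'=(r_k(Z_i))_i$ a \emph{quantization} of $Z$. Since $\bar I(Y;Z)\ge\bar I(Y;Z')=\lim_n I(Y^n;Z'^n)/n$, we obtain
\begin{equation}\label{eq:lb}
\bar I(Y;Z)\ge R(D'+),
\end{equation}
where $R(D'+)$ is the limit from the right.

We also use the following fact.

\emph{(CI) Suppose that $(X,W,U_n)$ converges in law to $(X,W,U)$, that the law of $(X,W)$ is fixed, and that $X\to W\to U_n$ is a Markov chain. Then so is $X\to W\to U$.}

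To see this, take bounded continuous $f$ and $g$, and put $\bar g(W)=\E[g(X)|W]$. The identity $\E[g(X)f(W,U_n)]=\E[\bar g(W)f(W,U_n)]$ passes to the limit because $\bar g$ is an $L^1$ limit of bounded continuous functions.

\begin{lem}\label{lem:limit}
Consider schemes $V_n$ and estimates $A^n=\phi_n(V_n)$ with bounded distortions and risks. Extend $U^n=(Z^n,A^n)$ by a constant outside the block, and shift $(\theta,Y,U)$ by a uniform $J\in\{1,\dots,n\}$. Every subsequence has a further subsequence along which the shifted laws converge to a stationary law with these properties:
\begin{itemize}
\item[(a)] $\theta\to Y\to(Z,A)$ is a Markov chain.
\item[(b)] The distortion and risk of the limit are at most the lower limits along the subsequence. The distortions converge if the reproductions lie in a fixed finite set, and likewise for the risks.
\item[(c)] $\bar I(Y;Z,A)\le\limsup_nI(Y^n;V_n)/n$.
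\end{itemize}
If the schemes are good, then $(Y,Z)$ is optimal and $\bar I(Y;Z,A)=\bar I(Y;Z)$.
\end{lem}
\begin{proof}
The compactness condition in A-R and Markov's inequality give tightness. Any limit is stationary, and the law of $(\theta,Y)$ does not change. Part (a) follows from (CI). Part (b) holds because the costs are continuous and nonnegative, and are uniformly integrable when the range is finite.

For (c), fix $j$ and $m$, and let $X=Y^{[j]}$. Split the block into windows of length $m$ and average over the $m$ offsets. This gives
\[
\tfrac1nH(X^n|V_n)\le\tfrac1mH\big(X_{J+1}^{J+m}\big|U_{J+1}^{J+m}\big)+O(m/n).
\]
The pair on the right converges in law, since cell boundaries are null. Mutual information is lower semicontinuous and $H(X^m)$ is fixed. Hence the limit satisfies
\[
\bar H(X)-\tfrac1mH(X^m|U^m)\le\limsup_n\tfrac1nI(Y^n;V_n).
\]
Let $m\to\infty$ and then $j\to\infty$. The last assertion follows from (b), (c), and \eqref{eq:lb}.
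\end{proof}

Applying the lemma to nearly optimal test channels and a constant estimate shows that optimal joinings exist.

\subsection{Proof of (i)}
Choose estimators within $o(1)$ of the Bayes risk, and a subsequence along which the risk converges and Lemma~\ref{lem:limit} applies. By Lemma~\ref{lem:free}(a), the limiting estimate $A_0$ is conditionally independent of $\theta_0$ given $\T$. So the limit of the risks is at least $\B(\T)\ge\B^-$.

For the upper bound, take refining finite partitions that generate the Borel sets of $\Zcal$ and whose cell boundaries are null under the same limiting joining. The $\sigma$-fields generated by $Z_{-k}^k$, quantized by the $k$th partition, increase to $\sigma(Z)$. Hence some finite-valued, almost surely continuous window estimator has risk at most $\B(\sigma(Z))+\epsilon$. Slide this estimator along $Z^n$. Its risk converges along the subsequence, so the limit of the Bayes risks is at most $\B^++\epsilon$.

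\subsection{Proof of (ii)}
By the strong functional representation lemma \cite{LE}, any kernel with mutual information $I$ is realized exactly by a code with $H(M|\Omega)\le I+O(\log(I+2))$. It therefore suffices to construct kernels. By (i) and a diagonal argument, it suffices for each endpoint to do so with arbitrarily small errors in distortion and risk.

\emph{The upper endpoint.} Take an optimal joining $(Y,Z)$ and a fine quantization $Z'$, and use the kernels $P_{Z'^n|Y^n}$. Their rates converge to $\bar I(Y;Z')\le R(D)$. Let $A^n=\phi_n(Z'^n)$ be any estimates with bounded risk. The law of $(Y^n,Z'^n,A^n)$ is the same under the kernel as under the joining, so the limit of $(Y,Z',A)$ in Lemma~\ref{lem:limit} can be computed under the joining. There the shifted pair $(Y,Z')$ has a fixed law, and $Y\to Z'\to A$ is a Markov chain. By (CI), this chain persists in the limit. Together with Lemma~\ref{lem:limit}(a), it makes $A$ conditionally independent of $\theta$ given $Z'$. Hence
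\[
\liminf_n\B_n(Z'^n)\ge\B(\sigma(Z'))\ge\B(\sigma(Z)).
\]

\emph{The lower endpoint.} Take an optimal joining and a finite-valued, $\T_j$-measurable $A_0$ whose risk is close to $\B^-$. By Lemma~\ref{lem:free}(b), $\bar I(Y;Z,A)=R(D)$ and $\bar H(A|Z)=0$. Given $\epsilon>0$, choose a quantization $Z'$ with distortion at most $D+\epsilon$ and $\bar H(A|Z')<\epsilon^2$. This is possible by \eqref{eq:ent} and the lower semicontinuity of mutual information.

Apply the kernel $P_{Z'^mA^m|Y^m}$ to the first $m$ letters. Its limiting rate is at most $R(D)$. By Lemma~\ref{lem:limit}, the risk of $A^m$ tends to $\E\,\ell(\theta_0,A_0)$.

It remains to make $A^m$ readable from the reproduction. By Markov's inequality, for large $m$ and with probability at least $1-\epsilon$, the word $A^m$ is among the $e^{\epsilon m}$ most probable words given $Z'^m$. Take $m=\lfloor n/(1+2\epsilon)\rfloor$. Let the reproduction be $Z'^m$, followed by the rank of $A^m$ written in two fixed letters in the last $n-m$ places. The estimator then recovers $A^m$ with probability at least $1-\epsilon$, and always outputs letters in the finite range of $A$. The extra distortion is $O(\epsilon)$. By uniform integrability, the extra risk vanishes with $\epsilon$.

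\emph{Intermediate values.} Choose at random between the two endpoint codes of length $n-1$, and record the choice in the last letter. The Bayes risk tends to the corresponding convex combination of $\B^-$ and $\B^+$.

\emph{Fixed length.} Let $U$ be the process $Z$ or $(Z,A)$ used above. Let $d_\omega$ and $I_\omega$ be the distortion and information rate of the ergodic component $\omega$ of $(Y,U)$. Then
\[
I_\omega\ge R(d_\omega+),\qquad \E\,d_\omega\le D,\qquad \E I_\omega=R(D).
\]
If $R(D)=0$, then $I_\omega=0$ almost surely. Otherwise $R$ is strictly decreasing near $D$, and by assumption it is not affine there. Equality in Jensen's inequality then forces $d_\omega=D$ and $I_\omega=R(D)$ almost surely.

So every component of the quantized pair $(Y,U')$ has rate at most $R(D)$. Apply the Shannon--McMillan theorem to $P(U'^n)$ and its conditional form to $P(U'^n|Y)$, and note that $\E[P(U'^n|Y^n)/P(U'^n|Y)]\le1$. It follows that the information density $\imath=\log[P(U'^n|Y^n)/P(U'^n)]$ is at most $t=n(R(D)+\epsilon)$ with probability tending to one.

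Now share $\lceil ne^{t}\rceil$ independent samples from $P_{U'^n}$. Accept each with probability $e^{\imath-t}\mathbf 1_{\{\imath\le t\}}$, and send the index of the first one accepted, or any index if none is. This fixed-length code simulates the kernel up to $o(1)$ in total variation. Such an error does not change the limits in Lemma~\ref{lem:limit}, so the arguments above still apply.

\subsection{Proof of (iii)}
Sufficiency is immediate. For necessity, let $g$ be a bounded function of $Y$, let $\theta$ be the process of its shifts, and use squared loss. Then $\B^-=\B^+$ means that $\E[g|\T]=\E[g|Z]$. If this holds for all $g$, it extends to products $g(Y)f(Z)$, and hence to all bounded functions of $(Y,Z)$. Since $\T\subset\sigma(Y,Z)$, we conclude that $\T=\sigma(Z)$.

\section{Proof of Theorem~\ref{thm:dms}}\label{app:dms}
(i) The risk of a letter-by-letter estimator depends only on $P_{Y_JZ_J}$. This gives the first claim and the upper bound. Since the data is iid,
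\[
R(D)+\delta_n\ge I(Y_J;V_n,J)=I(Y_J;Z_J)+I(Y_J;V_n,J|Z_J).
\]
The first term on the right is at least $R(D)$. Data processing then gives $I(\theta_J;V_n,J|Z_J)\le\delta_n$. By Pinsker's inequality, the law of $(\theta_J,V_n,J)$ is within $\sqrt{\delta_n/2}$ of the law in which $\theta_J$ is redrawn given $Z_J$. Under that law, no estimator beats the best function of $Z_J$, whose risk is at least $\B^*-\ell_{\max}\tau_n$.

(ii) We use the dual form of the RD problem \cite{Cs}. For finite $\Zcal$, bounded $d$, and $\lambda\ge0$, there is a function $f$, bounded away from $0$ and $\infty$, such that
\begin{equation}\label{eq:dual}
c(z)\equiv\E\frac{e^{-\lambda d(Y,z)}}{f(Y)}\le1\ \text{ for all }z,\qquad \min_{P_{Z|Y}}\big(I(Y;Z)+\lambda\E d\big)=-\E\log f(Y).
\end{equation}
Let $-\lambda$ be a subgradient of $R$ at $D$, and put $\Pi_z(dy)=e^{-\lambda d(y,z)}P_Y(dy)/(c(z)f(y))$. Every kernel satisfies
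\begin{equation}\label{eq:gap}
I(Y;Z)-R(D)+\lambda(\E d-D)=\E\,\KL(P_{Y|Z}\|\Pi_Z)+\E\log\frac1{c(Z)} .
\end{equation}
Write $d_z=\int d(y,z)\Pi_z(dy)$. Consider these linear constraints on a probability vector $Q$:
\[
\sum_{z:c(z)<1}Q(z)=0,\quad \sum_zQ(z)\Pi_z=P_Y,\quad \sum_zQ(z)d_z\le D,\quad \lambda\sum_zQ(z)d_z\ge\lambda D .
\]
They form a finite system, because the measures involved span a finite-dimensional space. By \eqref{eq:gap}, the laws $Q(z)\Pi_z(dy)$ obtained from its solutions are exactly the solutions of the RD problem. Hence $P_{Z^*}$ is the only solution.

For $(Y_J,Z_J)$, both sides of \eqref{eq:gap} lie in $[0,\delta_n]$, and $\lambda(D-\E d)\le\delta_n$. We may assume $\delta_n\le1$. By Pinsker's inequality, $P_{Y_JZ_J}$ is within $\sqrt{\delta_n/2}$ of $P_{Z_J}(z)\Pi_z(dy)$. Therefore $P_{Z_J}$ violates each constraint by $O(\sqrt{\delta_n})$. Hoffman's bound \cite{Hoffman} states that the distance to the solution set of a consistent finite linear system is at most a constant times the largest violation. So $\|P_{Z_J}-P_{Z^*}\|=O(\sqrt{\delta_n})$, and (ii) follows.

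\section{Proof of Theorem~\ref{thm:gauss}}\label{app:gauss}
In (i) and (ii) we drop the index $n$. Let $\Pi_z=\Ncal(\Gamma z/\eta,\Gamma)$ and $\kappa(z)=z^\top(I-\Gamma/\eta)z/(2\eta)\ge0$. We have $\mathcal R_n(D)=\frac12\log\det(\Sigma\Gamma^{-1})$ and $\Gamma^{-1}\Sigma-I=(\Sigma-\Gamma)/\eta$. Expanding the Gaussian densities therefore gives
\begin{equation}\label{eq:ggap}
\E\,\KL(P_{Y|V}\|\Pi_Z)+\E\,\kappa(Z)=n\delta .
\end{equation}
Talagrand's inequality \cite{Tal} states that $W_2^2(P,Q)\le(2\eta/n)\KL(P\|Q)$ when $Q$ is Gaussian with covariance at most $\eta I$.

(i) For each value of $V$, couple $P_{Y|V}$ optimally with $\Pi_Z$, and write the second variable as $\Gamma Z/\eta+N$. Then $N\sim\Ncal(0,\Gamma)$ is independent of $V$. Also $|z-\Gamma z/\eta|^2\le(2\eta/n)\kappa(z)$. The claim follows from \eqref{eq:ggap} and $(a+b)^2\le2a^2+2b^2$.

(ii) Let $Z_\epsilon$ and $Z^*_\epsilon$ be obtained by adding independent $\Ncal(0,\epsilon^2I)$ noise to $Z$ and $Z^*$. For the scheme $Z_\epsilon$, the quantity $\delta$ increases by at most $\epsilon^2/(2\eta)$. Convexity of relative entropy gives $\KL(P_{Z_\epsilon}\|P_{Z^*_\epsilon})\le nw^2/(2\epsilon^2)$. Let $Q$ be the Gaussian law $P_{Z^*_\epsilon}(dz)\Pi_z(dy)$. By \eqref{eq:ggap} and the chain rule in both orders,
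\[
\E\,\KL(P_{Z_\epsilon|Y}\|Q_{Z|Y})\le\KL(P_{YZ_\epsilon}\|Q)\le n\Big(\delta+\frac{\epsilon^2}{2\eta}+\frac{w^2}{2\epsilon^2}\Big).
\]
The precision matrix of $Q_{Z|Y}$ is $(\Sigma-\Gamma+\epsilon^2I)^{-1}+\Gamma/\eta^2$. It is at least $I/\eta$, because on each eigenvector either $\Gamma=\eta$ or $\Gamma=\Sigma$. Talagrand's inequality now yields
\[
\E\,W_2^2(P_{Z_\epsilon|Y},Q_{Z|Y})\le2\eta\delta+\epsilon^2+\eta w^2/\epsilon^2 .
\]
The same bound applies to $Z^*$ with $\delta=w=0$. Each added noise costs a further $\epsilon$. Hence $Z$ and $Z^*$ can be coupled given $Y$, and conditionally independently of $\theta$, so that
\[
\big(\E|Z-Z^*|^2\big)^{1/2}\le\sqrt{2\eta\delta}+4\epsilon+\sqrt\eta\,w/\epsilon .
\]
Minkowski's inequality gives \eqref{eq:lip}, and with it the sufficiency of $w_n\to0$.

For necessity, take the constant signal $\theta=0\in\mathbb R$, and let $\phi_n$ be any real $1$-Lipschitz functions with $\phi_n(0)=0$. The risks of $\phi_n$ and $\phi_n+1$ are bounded, and they differ by $2\E\phi_n+1$. Hence $\E\phi_n(Z)-\E\phi_n(Z^*)\to0$. By Kantorovich--Rubinstein duality, $W_1(P_Z,P_{Z^*})\to0$. The variables $|Y|$, $|N|$, and $|Z^*|$ have bounded fourth moments. By (i), $|Z|^2$ is then uniformly integrable, as is $|Z^*|^2$. Therefore $w_n\to0$.

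(iii) Let $s$ be the spectral density, and write $T_n(\cdot)$ for Toeplitz matrices. For bounded $s$ and continuous $g$, the matrices $g(T_n(s))$ and $T_n(g\circ s)$ differ by $o(\sqrt n)$ in Frobenius norm \cite{Toep}. In particular, $\eta_n$ tends to the water level $\eta$ of $s$, and $\Gamma_n^{1/2}$ is within $o(\sqrt n)$ of $T_n(\min(s,\eta))^{1/2}$.

For good schemes we may therefore take $N^n$ in (i) to be a segment of the stationary Gaussian process with spectrum $\min(s,\eta)$, and still have $\E|Y^n-Z^n-N^n|^2\to0$. Every limit in Lemma~\ref{lem:limit} then has the form $Y=Z+N$, with $N$ independent of $(Z,A)$. Dividing characteristic functions shows that the law of $(Y,Z)$ is the same for all limits. Moreover, $A$ is conditionally independent of $(\theta,Y)$ given $Z$. The proof of Theorem~\ref{thm:main}(i) now shows that every good sequence has limiting Bayes risk $\B(\sigma(Z))$. By Theorem~\ref{thm:main}(ii), $\B^-=\B^+$.

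\section{Proof of Theorem~\ref{thm:memory}}\label{app:memory}
Let $A$ be as in Lemma~\ref{lem:free}(b), and put $U=(Z,A)$, so that $\bar I(Y;U)=R(D)$. We first show that
\begin{equation}\label{eq:bounded}
\sup_nI(Y^n;A^n|Z^n)<\log2 .
\end{equation}

In case (i), let $X=Y^{[j]}$. By \eqref{eq:ent},
\[
I(X^n;U^n)\le I(X^n;X_{\le-L})+I(X_{1-L}^n;U|X_{\le-L})\le\mathsf E_L+(n+L)\big(\bar H(X)-\bar H(X|U)\big).
\]
Letting $j\to\infty$ gives
\begin{equation}\label{eq:block}
I(Y^n;U^n)\le\mathsf E_L+(n+L)\bar I(Y;U).
\end{equation}
Subtracting $I(Y^n;Z^n)\ge nR(D)$ yields \eqref{eq:bounded}.

In case (ii), apply the kernel $P_{Z^n|Y_0^n}$ independently on $m$ consecutive blocks, and call the output $Z'$. Its distortion is at most $D$. Given $Y_0,Y_n,\dots,Y_{mn}$, the blocks are independent. Hence
\[
mH(Y^{n-1}|Y_0,Y_n,Z^n)\le H(Y^{mn}|Z')\le H(Y^{mn})-mnR(D).
\]
Divide by $m$ and let $m\to\infty$. The right side becomes $n\bar H(Y|Z)$, so
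\[
H(Y_0^n|Z_0^n)\le n\bar H(Y|Z)+2H(Y_0|Z_0).
\]
Also $H(Y_0^n|U_0^n)\ge n\bar H(Y|U)=n\bar H(Y|Z)$. Subtracting gives \eqref{eq:bounded} again.

Now center the blocks in \eqref{eq:bounded} and let them grow. Since $A$ is a function of $(Y,Z)$, we get $\sup_mH(A_{-m}^m|Z)<\log2$. Let $p$ be the conditional probability, given $Z$, of the realized trajectory of $A$. Monotone convergence gives $\E\log(1/p)<\log2$. The variable $p$ is shift invariant, so by ergodicity it is a constant, and this constant exceeds $1/2$.

Thus the conditional law of $A$ given $Z$ consists of atoms that all have the same mass $p>1/2$. There can be only one such atom, so $A$ is a function of $Z$. It follows that $\T_j=\sigma(Z)$ for every $j$.

\section{Proof of Corollary~\ref{cor:markov}}\label{app:markov}
To apply Theorem~\ref{thm:main}(iii), we need to know that the optimal joining is unique.

\begin{lem}\label{lem:unique}
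Let $\Ycal=\Zcal$ be finite, with Hamming distortion and $R(D)>0$. Suppose that $\mathsf E_0<\infty$, and that $P(Y_\Lambda=y|Y_{\Lambda^c})>0$ almost surely for every finite $\Lambda\subset\mathbb Z$ and every $y$. Then the optimal joining is unique and ergodic.
\end{lem}
\begin{proof}
Let $-\lambda<0$ be a subgradient of $R$ at $D$. Optimal joinings minimize $\bar I+\lambda\E d$, and so do their ergodic components. It suffices to show that the minimizer is unique.

Let $F=R(D)+\lambda D$. Write $[n]=\{-n,\dots,n\}$, and let $d$ denote total distortion when applied to words. Every kernel satisfies
\begin{equation}\label{eq:slack}
I(Y_{[n]};Z_{[n]})+\lambda\E\,d(Y_{[n]},Z_{[n]})-(2n+1)F\ge0 .
\end{equation}
The bound \eqref{eq:block} holds for every joining. With $L=0$, it shows that the left side of \eqref{eq:slack} is at most $\mathsf E_0$ for a minimizer. Fix a finite set $\Lambda$.

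\emph{Step 1: a minimizer $\mu$ satisfies $\mu(Y_\Lambda=y|Y_{\Lambda^c},Z)>0$ for all $y$.} Let $\mu'$ be the law obtained from $\mu$ by redrawing $Y_\Lambda$ from $P(\cdot|Y_{\Lambda^c})$. It suffices to show that $\mu'\ll\mu$.

Let $J$ be uniform on $k$ widely spaced sites, and form $Y'$ by redrawing $Y_{\Lambda+J}$ in this way. Then $Y'$ has the law of $Y$, and each of $Y'$ and $Z$ is independent of $J$. Hence, for large $n$,
\begin{align*}
I(Y'_{[n]};Z_{[n]})&=I(Y'_{[n]};Z_{[n]}|J)-I(J;Y'_{[n]},Z_{[n]})\\
&\le I(Y_{[n]};Z_{[n]})+|\Lambda|\log|\Ycal|-I(J;Y'_{[n]},Z_{[n]}).
\end{align*}
The distortion grows by at most $|\Lambda|$. Applying \eqref{eq:slack} to $(Y',Z)$ gives
\begin{equation}\label{eq:J}
I(J;Y'_{[n]},Z_{[n]})\le\mathsf E_0+|\Lambda|(\lambda+\log|\Ycal|).
\end{equation}
If $\mu'\not\ll\mu$, there is $p>0$ such that, for every $\epsilon>0$, some cylinder event $C$ has $\mu'(C)\ge p$ and $\mu(C)\le\epsilon$. Take the spacing and $n$ large. The event that $(Y',Z)$ lies in the translate of $C$ by $J$ has probability at least $p$. Under the product of the laws of $J$ and $(Y',Z)$, its probability is at most $\epsilon+1/k$. So the left side of \eqref{eq:J} is at least $-p\log(\epsilon+1/k)-\log2$. This is a contradiction for small $\epsilon$ and large $k$.

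\emph{Step 2: two minimizers have the same local backward channel.} Join minimizers $\mu_1$ and $\mu_2$ so that $Z^{(1)}$ and $Z^{(2)}$ are conditionally independent given $Y$. Let $f_n$ be the function in \eqref{eq:dual} for the block $[n]$, and for $s=1,2$ put
\[
G_n^{(s)}=\log\frac{\mu_s(Y_{[n]}|Z^{(s)}_{[n]})}{P(Y_{[n]})}+\lambda d(Y_{[n]},Z^{(s)}_{[n]})+\log f_n(Y_{[n]}).
\]
Then $\E G_n^{(s)}\le\mathsf E_0$ and $\E e^{-G_n^{(s)}}\le1$. Hence $G_n=G_n^{(1)}-G_n^{(2)}$ is bounded in $L^1$. By Koml\'os' theorem \cite{Komlos}, some subsequence has Ces\`aro means that converge almost surely to an integrable function $g(Y,Z^{(1)},Z^{(2)})$.

Define $u_s(y)=\mu_s(Y_\Lambda=y|Y_{\Lambda^c},Z^{(s)})\,e^{\lambda d(y,Z^{(s)}_\Lambda)}$, which is positive by Step 1. Form $\tilde Y$ by redrawing $Y_\Lambda$ given $(Y_{\Lambda^c},Z^{(1)},Z^{(2)})$. This preserves the joint law. Martingale convergence identifies the limit of $G_n(\tilde Y)-G_n(Y)$, and gives
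\[
\log\frac{u_1(\tilde Y_\Lambda)\,u_2(Y_\Lambda)}{u_1(Y_\Lambda)\,u_2(\tilde Y_\Lambda)}=g(\tilde Y,Z^{(1)},Z^{(2)})-g(Y,Z^{(1)},Z^{(2)}).
\]
Now translate $\Lambda$ to infinity, keeping $g$ fixed. By stationarity, the law of the left side does not change. The right side tends to zero in $L^1$, because $g$ is an $L^1$ limit of functions of finitely many coordinates. So the left side is zero almost surely.

Condition on $Y_{\Lambda^c}$. By Step 1, the law of $(Y_\Lambda,Z^{(1)},Z^{(2)})$ is equivalent to the product of its three marginals, and $Y_\Lambda$ has full support. Hence $u_1$ and $u_2$ are proportional for almost every pair $(Z^{(1)},Z^{(2)})$ under the product law. By Fubini's theorem, $u_s(y)=a(y)b_s(Z^{(s)})$, with the same positive function $a$ for $s=1,2$.

\emph{Step 3: deconvolution.} Still conditioning on $Y_{\Lambda^c}$, we have
\[
\mu_s(Y_\Lambda=y,Z_\Lambda=z)=a(y)e^{-\lambda d(y,z)}\beta_s(z),\qquad \beta_s(z)=\E\big[b_s\mathbf 1_{\{Z^{(s)}_\Lambda=z\}}\big].
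\]
The sum over $z$ is $P(Y_\Lambda=y|Y_{\Lambda^c})$ for both values of $s$. The matrix $(e^{-\lambda d(y,z)})$ is a tensor power of an invertible matrix, so $\beta_1=\beta_2$. Since $\Lambda$ is arbitrary, $\mu_1=\mu_2$.
\end{proof}

The sources in Corollary~\ref{cor:markov} are ergodic and satisfy the positivity condition of Lemma~\ref{lem:unique}. By data processing, $\mathsf E_L\le I(S_{-L};S_1)$, and this tends to zero as $L\to\infty$.

If $R(D)=0$, then \eqref{eq:block} shows that every joining of rate zero is a product. By Lemma~\ref{lem:free}(b), both endpoints then equal the risk of the best constant estimate.

If $R(D)>0$, the optimal joining is unique and ergodic by Lemma~\ref{lem:unique}. By Theorem~\ref{thm:main}(iii), it remains to verify a hypothesis of Theorem~\ref{thm:memory}. In case (a), $\mathsf E_0\le H(S_1)-H(S_1|S_0)<\log2$. In case (b), choose $L\ge1$ with $I(S_{-L};S_1)<\frac12\log2$, and take the threshold $(\log2)/(2L)$. In case (c), Fano's inequality gives $2H(Y_0|Z_0)<\log2$.

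\end{document}
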